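\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{convention}{Convention}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\pp}{\mathsf p}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\allowdisplaybreaks

\title{Sharp mass-volume inequalities under a scalar curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^n,g)$ be a closed manifold with scalar curvature $R_g\ge n(n-1)$, let $G$ be the Green function of $-\Delta_g+n(n-2)/4$, and let $\hat g=G^{4/(n-2)}g$. Chen, Gan, Shi and Wu bounded the ADM mass of $\hat g$ from below in terms of the volume of $g$ when $g$ is Einstein. We prove that on spin $4$-manifolds their inequality holds with no assumption on the Ricci tensor. For volumes at most half that of $\Sp^4$ it is enough that a finite cover be spin, and the bound is optimal for every such volume. Equality characterizes $\Sp^4$ and $\RP^4$. In every dimension $n\ge5$ we prove an explicit mass-volume inequality whose two terms are both optimal. In particular, for manifolds with a finite spin cover, volume collapse forces the mass to blow up at the same sharp rate as in the Einstein case. The proofs build a test function for $G$ out of a solution of a nonlinear system of two Dirac equations.
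\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Consider an $n$-manifold with one asymptotically flat end of order greater than $(n-2)/2$ and with integrable scalar curvature. Its ADM mass \cite{ADM}
\[
m=\frac1{|\Sp^{n-1}|}\lim_{t\to\infty}\int_{|x|=t}(\partial_jg_{ij}-\partial_ig_{jj})\,\nu^i\ud\sigma
\]
does not depend on the chart \cite{Bartnik}. On spin manifolds with nonnegative scalar curvature, Witten \cite{Witten} showed that $m\ge0$, with equality only for Euclidean space. Such ends arise when a closed manifold is blown up by a Green function, as in the solution of the Yamabe problem \cite{LP}. One would like to know what the size of the mass says about the closed manifold.

\begin{convention}
$(M^n,g)$ is closed and connected, $n\ge4$, $R_g\ge n(n-1)$, and $V=\mathrm{Vol}(M,g)$. We put $\lambda=n(n-2)/4$, fix $\pp\in M$, and define $G>0$ by
\[
(-\Delta_g+\lambda)G=(n-2)|\Sp^{n-1}|\,\delta_{\pp}.
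\]
On $\widehat M=M\setminus\{\pp\}$ the metric $\hat g=G^{4/(n-2)}g$ has scalar curvature $G^{-4/(n-2)}(R_g-n(n-1))\ge0$. We always assume that its mass is defined, that is, $\hat g$ is asymptotically flat of order greater than $(n-2)/2$ and has integrable scalar curvature.
\end{convention}

For $n=4,5$ the last assumption holds whenever $R_g(\pp)=n(n-1)$. For $n\ge6$ it holds, for instance, if near $\pp$ the metric is conformally flat with $R_g\equiv n(n-1)$. When $R_g\equiv n(n-1)$ on $M$, the operator $-\Delta_g+\lambda$ is the conformal Laplacian.

Let $V_n(t)=|\Sp^{n-1}|\int_0^t\sin^{n-1}s\ud s$. The \emph{volume radius} $\fR\in(0,\pi]$ is defined by $V_n(\fR)=\min\{V,|\Sp^n|\}$. Gursky and Malchiodi \cite{GM} discovered inequalities between $m(\hat g)$ and $V$ on Einstein $4$-manifolds. A sharp one was then found in \cite{CGSW}.

\begin{theoremletter}[Chen-Gan-Shi-Wu]\label{thm:A}
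Suppose that $\mathrm{Ric}=(n-1)g$ and, if $n\ge6$, that the Weyl tensor vanishes at $\pp$ to order greater than $\lfloor(n-6)/2\rfloor$. Then
\begin{equation}\label{eq:cap}
m(\hat g)\ge(n-1)2^{4-n}\cot^n(\fR/2),
\end{equation}
and only the round $\Sp^n$ and $\RP^n$ give equality.
\end{theoremletter}

The proof rests on the Bishop-Gromov theorem, and the related estimates of Kim and Park \cite{KP} also require a lower Ricci bound. The natural hypothesis for a statement about mass, however, is a bound on the scalar curvature. In dimension three such a bound can be combined with the Gauss-Bonnet formula on level sets \cite{HI,BN,MW}. In this way Manea \cite{Manea} obtained monotonicity formulas for the Green function above, assuming that its level sets are connected. This method has no direct analogue for $n\ge4$.

Our first theorem shows that in dimension four \eqref{eq:cap} is a scalar curvature inequality.

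\begin{theorem}\label{thm:4}
Let $n=4$ and $R_g\ge12$. Assume either that $M$ is spin, or that $V\le\frac12|\Sp^4|$ and a finite cover of $M$ is spin. Then
\begin{equation}\label{eq:main4}
m(\hat g)\ge3\cot^4(\fR/2).
\end{equation}
Equality holds if and only if $(M,g)$ is the unit round $\Sp^4$ or $\RP^4$.
\end{theorem}

Thus a metric on $\RP^4$ with $R_g\ge12$ and with at most the round volume has at least the round mass, at every point where the mass is defined. Our second theorem covers all higher dimensions.

\begin{theorem}\label{thm:n}
Let $n\ge5$ and $R_g\ge n(n-1)$, and assume that a finite cover of $M$ is spin. Define $L>0$ by $V=|\Sp^{n-1}|L^n/n$. Then
\begin{equation}\label{eq:mainn}
m(\hat g)\ge\frac{16(n-1)}{L^n}\Big(1-\frac{n^2}{4(n+2)}L^2\Big).
\end{equation}
\end{theorem}

Both theorems are sharp. By Proposition \ref{prop:sharp}, the right side of \eqref{eq:main4} cannot be increased for any $\fR\le\pi/2$, and neither coefficient in \eqref{eq:mainn} can be improved. Indeed, the right side of \eqref{eq:mainn} consists of the first two terms of the expansion of the right side of \eqref{eq:cap} as $V\to0$. We do not prove \eqref{eq:cap} itself under a scalar curvature bound when $n\ge5$, and our method needs the spin hypothesis.

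We give two applications. The first bounds the Yamabe constant from below by the mass at a single point.

\begin{corollary}\label{cor:yamabe}
Let $g$ be a Yamabe minimizer with $R_g=12$ on a closed spin $4$-manifold. For any $\pp\in M$, put $q=\sqrt{m(\hat g)/3}$. Then
\[
Y(M,[g])^2\ge\frac{1+3q}{(1+q)^3}\,Y(\Sp^4)^2 .
\]
\end{corollary}

The second was proved in \cite{CGSW} for Einstein metrics.

\begin{corollary}\label{cor:collapse}
Let $(M_i^n,g_i,\pp_i)$, $n\ge4$, be as in the Convention, each with a finite spin cover. If their volumes $V_i$ tend to zero, then
\[
\liminf_{i\to\infty}V_i\,m(\hat g_i)\ge\frac{16(n-1)}n|\Sp^{n-1}|.
\]
\end{corollary}

As in \cite{CGSW}, we compare $G$ with a test function modelled on the Neumann Green function of a ball. There the test function depends on the distance to $\pp$, which scalar curvature does not control. Witten's identity has a different drawback: it is weighted by the length of the spinor, so it does not see the volume of regions where the spinor is small. We therefore solve a pair of Dirac equations whose potentials depend on the lengths of the two unknown spinors, and take the test function to be a function of these lengths. The use of the power $|\Phi|^{(n-2)/(n-1)}$ goes back to Hijazi \cite{Hijazi}, and appears in connection with the mass in Herzlich \cite{Herzlich}. For refined Kato inequalities see \cite{CGH,BC}, and for Dirac operators with prescribed potentials see \cite{CZ}.

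In Section \ref{sec:dirac} we solve the Dirac system and reduce the mass estimate to finding two functions on a quadrant that satisfy certain pointwise inequalities. Section \ref{sec:four} constructs these functions for $n=4$ and proves Theorem \ref{thm:4}. Section \ref{sec:higher} constructs them for $n\ge5$, and proves Theorem \ref{thm:n}, the sharpness statements and the corollaries.

\section{A nonlinear Dirac system}\label{sec:dirac}

From now on $c$ denotes positive constants, and
\[
k=\frac{n-2}{n-1},\qquad\delta=\frac1{n(n-2)}.
\]

Let $\phi_0>0$ be a constant, and let $\psi,H$ be continuous functions of $w=(w_1,w_2)\in(0,\infty)^2$. We assume that they are $C^1$ on each of the sets $\{w_1\ge w_2\}$ and $\{w_1\le w_2\}$; on the diagonal we use the derivatives from the first set. Put
\[
\phi=\phi_0+\psi,\qquad A_i=\frac{\partial\psi}{\partial w_i},\qquad C_i=\frac H{kw_i},\qquad B_i=\frac{\partial H}{\partial w_i}-C_i .
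\]
We consider four conditions.
\begin{enumerate}[({A}1)]
\item We have $c^{-1}|w|\le\psi\le|w|$ and $0<H\le c\psi^{3/2}$. Moreover $C_i\to\infty$ as $w$ tends to a nonzero point of the axis $\{w_i=0\}$.
\item For all $\xi_1,\xi_2,Y\in\mathbb R^n$ with $|Y|\le1$,
\begin{align*}
\mathcal D(w,\xi,Y):={}&\sum_i|\xi_i|^2-\Big|\sum_iA_i\xi_i\Big|^2-2\Big\langle Y,\sum_iB_i\xi_i\Big\rangle\\
&+|Y|^2\big(|C|^2-2\lambda\phi_0\psi\big)+\lambda(|w|^2-\psi^2)\ \ge0 .
\end{align*}
\item $(1-\delta)|C|^2\ge2\lambda\phi_0\psi$.
\item There is $\Lambda\in\mathbb R$ with the following property. For positive numbers $r,G,\ell$ let
\[
\mathcal B=\ell\big[(1-r)(\phi-G)^2+2G(\phi-w_1)\big]+(1-r)\frac{\lambda r}nw_2^2-2H .
\]
Then $\liminf r^{n-1}\mathcal B\ge\Lambda$ along every sequence of data $(r,G,\ell,w)$ with $r\to0$, $r^{n-2}G\to1$ and $r\ell\to n-2$.
\end{enumerate}
Minimizing over $\xi$ gives a useful criterion for (A2). If
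\begin{equation}\label{eq:HJ}
|A|<1\quad\text{and}\quad|C|^2-|B|^2-\frac{(A\cdot B)^2}{1-|A|^2}=2\lambda\phi_0\psi,
\end{equation}
then $\mathcal D\ge\lambda(|w|^2-\psi^2)$.

The goal of this section is the following estimate.

\begin{proposition}\label{prop:main}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. Assume also either that {\rm(A3)} holds and a finite cover of $M$ is spin, or that $n=4$ and $M$ is spin. Then
\begin{equation}\label{eq:prop}
\frac k4\,m(\hat g)\ge\Lambda-\frac{\lambda\phi_0^2V}{|\Sp^{n-1}|}.
\end{equation}
If equality holds, there are domains $\Omega_j$ exhausting $\widehat M$, maps $w^j:\Omega_j\to(0,\infty)^2$ and vector fields $Y^j$ with $|Y^j|\le1$ such that
\[
\phi(w^j)\to G\ \text{ in }H^1_{\rm loc}(\widehat M),\qquad\int_{\Omega_j}\mathcal D(w^j,\nabla w^j,Y^j)\to0 .
\]
\end{proposition}

\subsection{Existence of solutions}

We use the spinor bundle of $M$, or the direct image of the spinor bundle of the finite spin cover, with its real inner product. Locally this is a direct sum of spinor bundles. Hence the Dirac operator satisfies $D^2=\nabla^*\nabla+R_g/4$ and is invertible on $M$. For a spinor $\Phi$ write $\hat\Phi=G^{-1/k}\Phi$. Conformal covariance gives $\hat D\hat\Phi=G^{-1/k-2/(n-2)}D\Phi$.

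By Witten's argument (see \cite[Appendix]{LP} and \cite{Bartnik}), there is a $\hat D$-harmonic spinor $\hat\Phi_0$ on $\widehat M$ that tends to a constant unit spinor at infinity. Moreover
\begin{equation}\label{eq:witten}
\int_{\widehat M}\Big(|\hat\nabla\hat\Phi|^2+\frac{R_{\hat g}}4|\hat\Phi|^2-|\hat D\hat\Phi|^2\Big)\ud\mu_{\hat g}=\frac{|\Sp^{n-1}|}4m(\hat g)
\end{equation}
whenever $\hat\Phi-\hat\Phi_0$ tends to zero at infinity and has gradient in $L^2$. The same integral vanishes if $\hat\Phi$ itself has these two properties. If $n=4$ and $M$ is spin, we take $\Phi_0$ and the spinor $\Phi_1$ below of positive chirality, and $\Phi_2$ of negative chirality. We call this the \emph{chiral case}.

Fix small parameters $\kappa,r,\ve>0$ and let $\Omega=M\setminus B_r(\pp)$. Choose a smooth compactly supported $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/\kappa]$ and $|s\chi'(s)|\le\kappa$. To spinors $\Phi_1,\Phi_2$ on $\widehat M$ we associate
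\begin{gather*}
\rho_i=(|\Phi_i|^2+\ve^2G^{2/k})^{1/2},\qquad w_i=\rho_i^k,\qquad v_i=\frac{w_i}G,\qquad v=\frac{\phi(w)}G,\\
\eta=\chi(v)\mathbf 1_\Omega,\qquad f_i=\frac{\eta H(w)}{k^2w_i^2}.
\end{gather*}
The system is
\begin{equation}\label{eq:system}
D\Phi_1=f_1\frac{\rho_1}{\rho_2}\Phi_2,\qquad D\Phi_2=-f_2\frac{\rho_2}{\rho_1}\Phi_1\qquad\text{in }\widehat M .
\end{equation}

\begin{lemma}\label{lem:exist}
There is a solution of \eqref{eq:system} with $\Phi_1-\Phi_0$ and $\Phi_2$ in $W^{1,q}(M)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Where $\eta>0$, the map $w$ takes values in a fixed compact subset of $(0,\infty)^2$. Hence $F_1=f_1\rho_1/\rho_2$ and $F_2=f_2\rho_2/\rho_1$ are supported in $\Omega$, take values in a fixed interval $[0,c]$, and depend continuously on $(\Phi_1,\Phi_2)\in C^0(\Omega)$.

For any measurable $F_i:M\to[0,c]$ supported in $\Omega$, consider the linear system
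\[
D\Phi'-F_1\Phi_2=0,\qquad D\Phi_2+F_2\Phi'=-F_2\Phi_0\qquad\text{on }M .
\]
It is Fredholm of index zero. For a solution of the homogeneous system, the symmetry of $D$ gives $\int F_1|\Phi_2|^2+F_2|\Phi'|^2=0$. Then $D\Phi'=D\Phi_2=0$, and both spinors vanish. So the system is uniquely solvable.

The solutions are bounded in $L^2$ independently of $F$. Otherwise we could normalize a sequence of them and pass to a weak-$*$ limit of the $F_i$, obtaining a nonzero solution of a homogeneous system of the same type. Elliptic estimates then give uniform $W^{1,q}$ bounds, and the solution depends continuously on $F\in L^\infty$. Schauder's fixed point theorem, applied to $(\Phi',\Phi_2)\in C^0(M)$ with $\Phi_1=\Phi_0+\Phi'$, finishes the proof.
\end{proof}

\subsection{Two integral inequalities}

Fix such a solution. Integrals are taken with respect to $g$ unless otherwise indicated. Define
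\[
\langle Y,X\rangle=\frac{\langle X\cdot\Phi_2,\Phi_1\rangle}{\rho_1\rho_2},\qquad s_i=\frac{|\Phi_i|^2}{\rho_i^2}\le1,\qquad Z=C_1^2s_2+C_2^2s_1 .
\]
Then $|Y|^2\le s_1s_2$. Equality holds in the chiral case, because Clifford multiplication by tangent vectors maps a nonzero negative spinor onto the real $4$-dimensional space of positive spinors.

\begin{lemma}\label{lem:ineq}
There hold
\begin{align}
\int_{\widehat M}G^2\sum_i|\nabla v_i|^2&\le\frac k4|\Sp^{n-1}|m(\hat g)+\int_\Omega\eta^2\big((1+\delta)Z-\delta|Y|^2|C|^2\big),\label{eq:kato}\\
\int_\Omega\eta^2Z&\le\int_\Omega\Big(\eta\Big\langle Y,\sum_iB_i\nabla w_i\Big\rangle+H|\nabla\eta|\Big)+\int_{\partial\Omega}H.\label{eq:current}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:kato} we compute in the metric $\hat g$ and drop the hats. Let $\Phi$ stand for $\hat\Phi_i$ and put $\rho=(|\Phi|^2+\ve^2)^{1/2}$, so that $v_i=\rho^k$. Set
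\[
e=\frac{|D\Phi|}\rho,\qquad\langle b,X\rangle=\frac{\langle X\cdot D\Phi,\Phi\rangle}{\rho^2},\qquad W=\rho^2(\nabla\log\rho+b).
\]
By the Lichnerowicz formula, $\Div W$ is weakly equal to the integrand of \eqref{eq:witten}.

Let $P_X\Phi=\nabla_X\Phi+\frac1nX\cdot D\Phi$. Then $|\nabla\Phi|^2=|P\Phi|^2+\frac1n|D\Phi|^2$. Since $\sum_je_j\cdot P_{e_j}\Phi=0$ in an orthonormal frame, we have $|P_X\Phi|^2\le\frac{n-1}n|P\Phi|^2$ for unit $X$. Also $\langle P_X\Phi,\Phi\rangle=\rho^2\langle\nabla\log\rho+b/n,X\rangle$. As $R_{\hat g}\ge0$, it follows that
\[
\Div W\ge\rho^2\Big(\frac n{n-1}\Big|\nabla\log\rho+\frac bn\Big|^2-\frac{n-1}ne^2\Big).
\]
Since $2k-2=-2/(n-1)$, the mixed terms cancel in $\Div(\rho^{2k-2}W)$, and we obtain
\begin{equation}\label{eq:pointkato}
k\Div(\rho^{2k-2}W)\ge|\nabla v_i|^2-k^2v_i^2\big((1+\delta)e^2-\delta|b|^2\big).
\end{equation}

The spinors $\Phi_1-\Phi_0$ and $\Phi_2$ are smooth near $\pp$. So $\hat\Phi_1-\hat\Phi_0$ and $\hat\Phi_2$ decay and have gradient in $L^2$. Let $\rho_\infty$ be the limit of $\rho$ at infinity. By Hardy's inequality $(\rho^{2k-2}-\rho_\infty^{2k-2})/|x|$ is square integrable on the end, and so is $W$. A cutoff at infinity therefore gives
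\[
\int\Div(\rho^{2k-2}W)=\rho_\infty^{2k-2}\int\Div W .
\]
For $i=2$ this is zero. For $i=1$ it is at most $|\Sp^{n-1}|m(\hat g)/4$, because $\rho_\infty\ge1$ and $m(\hat g)\ge0$.

Now return to the metric $g$. By \eqref{eq:system}, the last term of \eqref{eq:pointkato} for $i=1$ has integral
\[
\int k^2w_1^2f_1^2\big((1+\delta)s_2-\delta|Y|^2\big),
\]
and $kw_1f_1=\eta C_1$. The case $i=2$ is symmetric. Adding the two gives \eqref{eq:kato}.

For \eqref{eq:current}, note that
\[
\Div(\rho_1\rho_2Y)=\langle D\Phi_2,\Phi_1\rangle-\langle\Phi_2,D\Phi_1\rangle=-\rho_1\rho_2(f_1s_2+f_2s_1).
\]
Multiply by $\eta H/(\rho_1\rho_2)$ and integrate by parts on $\Omega$, using $\nabla\log(\rho_1\rho_2)=\sum_i\nabla w_i/(kw_i)$ and $|Y|\le1$.
\end{proof}

Below, $o(1)$ denotes quantities that tend to zero uniformly as $\ve\to0$, for fixed $\kappa$ and $r$.

\begin{lemma}\label{lem:reg}
On $\{\eta>0\}$ we have
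\[
(1-\delta)(Z-|Y|^2|C|^2)\ge2\lambda\phi_0\psi\,(1-|Y|^2)-o(1).
\]
\end{lemma}

\begin{proof}
The left side equals $(1-\delta)\big[C_1^2(s_2-|Y|^2)+C_2^2(s_1-|Y|^2)\big]$, and both summands are nonnegative. On $\{\eta>0\}$, $w$ is bounded independently of $\ve$. So it suffices to consider a sequence of points with $\ve\to0$ along which $w$ converges. Observe that $s_i\to1$ if the limit of $w_i$ is positive.

If $w\to0$, the right side tends to zero. If both limits are positive, we use (A3), or $|Y|^2=s_1s_2\to1$ in the chiral case. If $w_2\to0$ and $w_1$ does not, then $s_1\to1$ and $C_2\to\infty$, so the second summand suffices. The remaining case is symmetric.
\end{proof}

\subsection{The mass estimate}

\begin{proof}[Proof of Proposition \ref{prop:main}]
On $\partial\Omega$ let $\ell=-\partial_rG/G$. The standard asymptotics of $G$ give $r^{n-2}G\to1$ and $r\ell\to n-2$ uniformly as $r\to0$. Since $\Delta G=\lambda G$, every function $z$ satisfies
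\begin{equation}\label{eq:ground}
G^2|\nabla(z/G)|^2=|\nabla z|^2+\lambda z^2-\Div(z^2\nabla G/G).
\end{equation}

\emph{The ball.} At $\pp$, the functions $v_1$ and $v_2$ tend to $c_1=(1+\ve^2)^{k/2}$ and $c_2=\ve^k$. We integrate \eqref{eq:ground} over $B_r(\pp)$ with $z=w_i-c_iG$. The pole does not contribute, since $v_i-c_i$ can be approximated in energy by truncations that vanish near $\pp$.

For small $r$, the vector field $X=(1-r)\frac\lambda{2n}\nabla\,\mathrm d_g(\cdot,\pp)^2$ satisfies $\Div X+|X|^2\le\lambda$ in $B_r(\pp)$. Hence $|\nabla z|^2+\lambda z^2\ge\Div(z^2X)$. Together these facts give
\begin{align}\label{eq:ball}
\int_{B_r(\pp)}G^2\sum_i|\nabla v_i|^2\ge\int_{\partial\Omega}\Big(&\ell\big[(w_1-G)^2+w_2^2\big]+(1-r)\frac{\lambda r}nw_2^2\\
&-o(1)(1+|w|)\Big).\notag
\end{align}

\emph{The complement.} Add \eqref{eq:kato} to twice \eqref{eq:current}, and apply \eqref{eq:ground} on $\Omega$ to $w_1$ and $w_2$. This gives
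\[
\frac k4|\Sp^{n-1}|m(\hat g)\ge\int_{B_r(\pp)}G^2\sum_i|\nabla v_i|^2+\int_\Omega\big(\mathcal E-2H|\nabla\eta|\big)-\int_{\partial\Omega}\big(\ell|w|^2+2H\big),
\]
where
\begin{align*}
\mathcal E={}&\sum_i|\nabla w_i|^2+\lambda|w|^2-2\eta\Big\langle Y,\sum_iB_i\nabla w_i\Big\rangle+\eta^2|Y|^2|C|^2\\
&+(1-\delta)\eta^2(Z-|Y|^2|C|^2).
\end{align*}
The chain rule holds almost everywhere, because $\nabla w_1=\nabla w_2$ almost everywhere on $\{w_1=w_2\}$. Write $\mathcal D=\mathcal D(w,\nabla w,\eta Y)$. By the definition of $\mathcal D$ and Lemma \ref{lem:reg},
\[
\mathcal E\ge|\nabla\phi|^2+\lambda\phi^2-\lambda\phi_0^2-2\lambda\phi_0\psi(1-\eta^2)+\mathcal D-o(1).
\]
We apply \eqref{eq:ground} to $\phi$ and insert \eqref{eq:ball}. Put
\[
\mathcal I=\int_\Omega G^2|\nabla v|^2+\int_{\partial\Omega}\frac{\ell(\phi-G)^2}{1+G}.
\]
For small $r$ and $\ve$, the term $r\ell(\phi-G)^2$, which is left out of $\mathcal B$, absorbs both the boundary integrand of $\mathcal I$ and the error in \eqref{eq:ball}, up to $o(1)$. Therefore
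\begin{align}\label{eq:almost}
\frac k4|\Sp^{n-1}|m(\hat g)+\lambda\phi_0^2V\ge{}&\mathcal I+\int_\Omega\mathcal D+\int_{\partial\Omega}\mathcal B\\
&-\int_\Omega\big(2H|\nabla\eta|+2\lambda\phi_0\psi(1-\eta^2)\big)-o(1).\notag
\end{align}

\emph{The cutoff.} For $X=-G\nabla G/(1+G)$ one computes
\[
\Div\big((v-1)^2X\big)\le G^2|\nabla v|^2-\lambda\frac{(\phi-G)^2}{1+G}.
\]
Integrating over $\Omega$ gives
\begin{equation}\label{eq:hardy}
\lambda\int_\Omega\frac{(\phi-G)^2}{1+G}\le\mathcal I .
\end{equation}
By (A1) and the choice of $\chi$,
\[
2H|\nabla\eta|\le2\kappa\frac H\phi\,G|\nabla v|\le\frac12G^2|\nabla v|^2+c\kappa^2\phi,\qquad\psi(1-\eta^2)\le\kappa\frac{\phi^2}G .
\]
The function $G$ is integrable and has a positive lower bound, and both $\phi$ and $\phi^2/G$ are at most $c\big(G+(\phi-G)^2/(1+G)\big)$. So \eqref{eq:almost} and \eqref{eq:hardy} imply
\[
\frac k4|\Sp^{n-1}|m(\hat g)+\lambda\phi_0^2V\ge\Big(\frac12-c\kappa\Big)\mathcal I+\int_\Omega\mathcal D+\int_{\partial\Omega}\mathcal B-c\kappa-o(1),
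\]
with $c$ independent of $\kappa,r,\ve$.

Let $\ve\to0$, then $r\to0$, and then $\kappa\to0$. By (A2) and (A4) we obtain \eqref{eq:prop}. If equality holds, then $\mathcal I\to0$ and $\int_\Omega\mathcal D\to0$ along a diagonal sequence. By \eqref{eq:hardy}, $\phi\to G$ in $H^1_{\rm loc}(\widehat M)$.
\end{proof}

\section{The mass-volume inequality in dimension 4}\label{sec:four}

Here $k=2/3$, $\lambda=2$ and $\delta=1/8$. Assume $\fR<\pi$, and put $a=\sin^2(\fR/2)$ and $\phi_0=1/(4a^2)$.

\subsection{Construction of $\psi$ and $H$}

For $0<t<\fR$ define
\begin{gather*}
x=\sin^2\frac t2,\qquad y=\cos^2\frac t2,\qquad T=\tan\frac t2,\qquad u=\frac{\cos t-\cos\fR}{\sin t},\\
\Psi=\phi_0u^2,\qquad\omega=-\Psi'.
\end{gather*}
Then
\[
\phi_0+\Psi=\frac1{4x}+\frac{\cot^4(\fR/2)}{4y}
\]
is the Neumann Green function of the spherical cap of radius $\fR$, which is the model used in \cite{CGSW}. We have
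\begin{equation}\label{eq:u}
u'=-1-u\cot t,\qquad uT=1-\frac{1-a}y\in(0,1).
\end{equation}
Consequently $\omega=2\phi_0u(1+u\cot t)>0$, and
\[
\varrho:=\frac{2\Psi}{\omega\sin t}=\frac u{\sin t+u\cos t}\in(0,1).
\]
Let
\[
K=\tfrac13(2\Psi\omega-\Psi^2\cot t)=\phi_0^2\big(\tfrac43u^3+u^4\cot t\big).
\]
Differentiating with the help of \eqref{eq:u}, we find
\begin{equation}\label{eq:K}
K'=-\omega^2-\frac{\Psi^2}{\sin^2t},\qquad2K'+6K\cot t=-\omega^2-2\Psi^2-4\phi_0\Psi .
\end{equation}

\emph{For $w_1\ge w_2$}, define $t=t(w)\in(0,\fR)$ by
\begin{equation}\label{eq:t}
\Psi(t)^2=yw_1^2+xw_2^2 .
\end{equation}
At any solution we can write
\begin{equation}\label{eq:j}
w_1^2=\Psi^2(1+jT^2),\qquad w_2^2=\Psi^2(1-j),\qquad0\le j<1 .
\end{equation}
There the $t$-derivative of $\Psi^2-yw_1^2-xw_2^2$ equals
\[
\beta:=-2\Psi\omega+jT\Psi^2=-2\Psi\omega\big(1-\tfrac12j\varrho x\big)<0 .
\]
Since $\Psi$ decreases from $\infty$ to $0$, \eqref{eq:t} has a unique solution, and it is smooth in $w$. Set
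\begin{equation}\label{eq:H4}
\psi=\Psi(t),\qquad H=\frac12\Big(Tw_2^2-\frac{w_1^2}T\Big)+K=\sqrt{\phi_0}\,\psi^{3/2}\Big(\frac43-juT\Big).
\end{equation}

\emph{For $w_1\le w_2$}, set
\[
\psi=|w|/\sqrt2,\qquad H=\tfrac43\sqrt{\phi_0}\,\psi^{3/2}.
\]
The two definitions agree on the diagonal, where $j=0$.

\begin{lemma}\label{lem:four}
These functions satisfy {\rm(A1)}, {\rm(A2)} and {\rm(A4)}, with
\[
\Lambda=\frac1{a^2}-\frac4{3a}+\frac12 .
\]
They satisfy {\rm(A3)} if $\fR\le\pi/2$. Moreover,
\begin{equation}\label{eq:defect}
\mathcal D\ge\begin{cases}x\min\{1-\varrho,2y\}\,\big|\sum_iA_i\xi_i+\omega Y\big|^2,&w_1\ge w_2,\\[2pt]2\psi^2,&w_1<w_2.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Condition (A1) follows from \eqref{eq:u}, \eqref{eq:j} and \eqref{eq:H4}.

\emph{The region $w_1<w_2$.} Here $|A|^2=1/2$, and
\[
|C|^2-|B|^2=\frac{27}8\frac{H^2}{\psi^2},\qquad A\cdot B=-\frac34\frac H\psi .
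\]
So the middle expression in \eqref{eq:HJ} equals $\frac94H^2/\psi^2=4\phi_0\psi$, and \eqref{eq:defect} follows. Also $|C|^2\ge9H^2/|w|^2=8\phi_0\psi$, which gives (A3).

\emph{The region $w_1\ge w_2$.} Put $\zeta_1=-1/T$ and $\zeta_2=T$, so that $H=\frac12\sum_i\zeta_iw_i^2+K$. These functions satisfy
\[
\zeta_1+\zeta_2=-2\cot t,\qquad\zeta_i'+\zeta_i^2+3\zeta_i\cot t=2 .
\]
Since $\zeta_1'=1/(2x)$ and $\zeta_2'=1/(2y)$, equations \eqref{eq:t} and \eqref{eq:K} give
\[
\sum_i\zeta_i'w_i^2=\frac{2\Psi^2}{\sin^2t}=-2K'-2\omega^2 .
\]
Hence $\mathrm dH=\sum_i\zeta_iw_i\ud w_i-\omega^2\ud t$. Using $C_iw_i=\frac32H$ and \eqref{eq:K}, we also get
\begin{align*}
|C|^2-\sum_i(C_i-\zeta_iw_i)^2&=-6K\cot t+\sum_i\zeta_i'w_i^2-2|w|^2\\
&=4\phi_0\Psi-2(|w|^2-\Psi^2)-\omega^2 .
\end{align*}
Let $\tau=\sum_i(\partial t/\partial w_i)\xi_i$, so that $\sum_iA_i\xi_i=-\omega\tau$, and let $a_i=\xi_i+(C_i-\zeta_iw_i)Y$. The preceding identities yield
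\begin{equation}\label{eq:D4}
\mathcal D=|a_1|^2+|a_2|^2-\omega^2|\tau-Y|^2+2(1-|Y|^2)(|w|^2-\Psi^2).
\end{equation}

Differentiating \eqref{eq:t} gives $yw_1\xi_1+xw_2\xi_2=\beta\tau/2$. From \eqref{eq:j},
\[
y\zeta_1w_1^2+x\zeta_2w_2^2=-\Psi^2(2\cot t+jT),\qquad3H=2\Psi\omega-\Psi^2(4\cot t+3jT).
\]
Therefore
\[
yw_1a_1+xw_2a_2=\frac\beta2(\tau-Y).
\]
Since $y^2w_1^2+x^2w_2^2=\Psi^2\big(1-jx-2xy(1-j)\big)$, the Cauchy-Schwarz inequality gives
\begin{align*}
|a_1|^2+|a_2|^2&\ge\frac{1-j\varrho x}{1-jx-2xy(1-j)}\,\omega^2|\tau-Y|^2\\
&\ge\big(1+j(1-\varrho)x+2xy(1-j)\big)\,\omega^2|\tau-Y|^2 .
\end{align*}
With \eqref{eq:D4} this proves \eqref{eq:defect}, and hence (A2).

If $\fR\le\pi/2$, then $T\le1$ and $uT\le1/2$. By \eqref{eq:j} and \eqref{eq:H4},
\[
|C|^2\ge\frac92\,\phi_0\psi\,\frac{(\frac43-\frac j2)^2}{1-j^2}\ge\frac{55}8\phi_0\psi,
\]
because $(\frac43-\frac j2)^2-\frac{55}{36}(1-j^2)=(\frac12-\frac43j)^2$. This gives (A3).

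\emph{Condition {\rm(A4)}.} The function $\phi-w_1$ is bounded below, and $H\le c\psi^{3/2}$. If $\psi/G$ stays away from $1$, the term $\ell(\phi-G)^2\ge c^{-1}\ell(\psi+G)^2$ dominates, and $r^3\mathcal B\to\infty$. So we may assume $r^2\psi\to1$.

If $w_1\ge w_2$, then $t\to0$, $uT\to a$ and $\Psi T^2\to1/4$. Passing to a subsequence on which $j$ converges, we have
\[
\phi-w_1\to\phi_0-\frac j8,\qquad r^4w_2^2\to1-j,\qquad r^3H\to\frac2{3a}-\frac j2 .
\]
Hence
\[
\liminf r^3\mathcal B\ge4\Big(\phi_0-\frac j8\Big)+\frac{1-j}2-\frac4{3a}+j=\Lambda .
\]
If $w_1\le w_2$, then $w_1\le\psi\le w_2$, and the same bound holds with $j=0$.
\end{proof}

\subsection{The inequality and its equality case}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Suppose first that $\fR=\pi$. Then $M$ is spin and \eqref{eq:main4} is Witten's theorem. If $m(\hat g)=0$, then $\hat g$ is Euclidean and $G^{-1}$ is a positive solution of $-\Delta U=2U^3$ on $\mathbb R^4$. By \cite{CGS}, $g$ is the unit round metric on $\Sp^4$.

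Now let $\fR<\pi$. Then $V=|\Sp^3|(4a^2-\frac83a^3)$. Proposition \ref{prop:main} and Lemma \ref{lem:four} give
\[
\frac{m(\hat g)}6\ge\frac1{a^2}-\frac4{3a}+\frac12-\frac1{8a^4}\Big(4a^2-\frac83a^3\Big)=\frac{(1-a)^2}{2a^2},
\]
which is \eqref{eq:main4}.

Assume that equality holds. In Proposition \ref{prop:main}, pass to a subsequence along which $\phi(w^j)$, its gradient and $\mathcal D$ converge almost everywhere. We get $G\ge\phi_0$. The set $\{G=\phi_0\}$ has measure zero, since $\nabla G=0$ and $\Delta G>0$ there. On $O=\{G>\phi_0\}\subset\widehat M$, define a smooth function $t$ by $G=\phi_0+\Psi(t)$. By \eqref{eq:defect}, $|\nabla G|\le\omega(t)$, that is, $|\nabla t|\le1$.

We claim that $|\nabla t|=1$. Let
\[
F(t)=\frac1{\omega\sin^3t}\int_t^\fR\sin^3s\ud s .
\]
Since $(\omega\sin^3t)'=-2(\phi_0+\Psi)\sin^3t$ and $\omega(\fR)=0$, the function $1/F$ is twice the average of $\phi_0+\Psi$ over $[t,\fR]$ with weight $\sin^3$. Thus $F'>0$ on $(0,\fR)$, and $F$ is a locally Lipschitz function of $G\in[\phi_0,\infty)$. Moreover $2(\phi_0+\Psi)F-\omega F'=1$, so
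\[
\Div(F\nabla G)=1+\omega F'\,(1-|\nabla t|^2)\qquad\text{a.e. in }\widehat M .
\]
The integral of the left side is $2|\Sp^3|F(0)=V_4(\fR)=V$. This proves the claim.

It follows that $t$ is the distance to $\pp$ on $O$, and that $g=\mathrm dt^2+\sin^2t\;g_t$ there. Here $g_t$, $0<t<\fR$, are smooth metrics on $\Sp^3$ that converge smoothly to the unit round metric as $t\to0$. The equation for $G$ gives $\Delta t=3\cot t$, so $\mathrm{Vol}(g_t)=|\Sp^3|$. If $\mathring h$ is the trace-free second fundamental form of the level sets, the Gauss and Riccati equations give
\[
R_{g_t}=6+\sin^2t\,\big(R_g-12+|\mathring h|^2\big)\ge6 .
\]
By Yuan \cite[Corollary B]{Yuan}, a metric on $\Sp^3$ that is sufficiently $C^2$-close to the unit round metric and has scalar curvature at least $6$ has volume at most $|\Sp^3|$, with equality only if it is round. So as long as $g_t$ is close to the round metric, we have $\mathring h=0$ and $\partial_tg_t=0$. By continuation in $t$, $g_t$ is the round metric for all $t<\fR$.

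Since $O$ is dense, $g$ has constant curvature $1$. Hence $M$ is $\Sp^4$ or $\RP^4$. Both give equality by Theorem \ref{thm:A}.
\end{proof}

\section{The mass-volume inequality in dimension 5 and higher}\label{sec:higher}

In this section $n\ge5$, except in the last subsection, and
\[
d=n-2,\qquad\gamma=\frac{n-4}{2(n-1)}\in\Big[\frac18,\frac12\Big),\qquad\alpha=\frac\gamma k=\frac{n-4}{2d}\in\Big(0,\frac12\Big).
\]
Note that $1+\gamma=3k/2$.

\subsection{An ordinary differential equation}

\begin{lemma}\label{lem:h}
There is a positive bounded function $h\in C^1((0,1))$ such that $X=\tau h'/h$ satisfies
\begin{equation}\label{eq:ode}
h^2\Big[\Big(\frac32-2X\Big)^2+\frac{4X(\alpha-X)}\tau\Big]=1 .
\end{equation}
It equals $2/3$ for $\tau\ge\tau_1:=\gamma/(1+\gamma)$, and as $\tau\to0$,
\begin{equation}\label{eq:hasym}
\sqrt{2dn}\,h(\tau)\sim J_*\Big(\frac{d\,\tau}{2\alpha J_*}\Big)^\alpha,\qquad J_*=\frac{d^2n}{n+2}.
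\end{equation}
\end{lemma}

\begin{proof}
We start from the Neumann Green function of the Euclidean unit ball. For $0<s<1$ let
\begin{gather*}
U=s^{-d}+\frac d2s^2-\frac n2,\qquad\omega=-U',\qquad\mu=dn,\\
J=2\mu s^{1-n}\int_s^1U(\sigma)\sigma^{n-1}\ud\sigma,\qquad\Theta=2\alpha\int_s^1J(\sigma)\ud\sigma .
\end{gather*}
Then $\omega'=-(n-1)\omega/s-\mu$ and $J'=-(n-1)J/s-2\mu U$. We have the identities
\begin{equation}\label{eq:poh}
\frac{n+2}2J=s(\omega^2-2\mu U)-dU\omega,\qquad\Theta=U^2-\frac sd\Big(U\omega-\frac32J\Big).
\end{equation}
Indeed, all terms vanish at $s=1$. The first identity follows by differentiation after multiplying by $s^{n-1}$. The second follows by differentiation, using the first.

Let $\tau(s)=\Theta/U^2$. We claim that $\tau'>0$. In the variable $z=1-s^n$ we have $\mathrm dU/\mathrm dz=\frac dnz(1-z)^{-2+2/n}$. So $U=\sum_{l\ge2}b_lz^l$ with all $b_l>0$, and
\[
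Q:=\frac J{U\omega}=2\,\frac{\sum_lb_lz^l/(l+1)}{\sum_lb_lz^l}
\]
is strictly decreasing in $z$, hence strictly increasing in $s$. Therefore
\[
\Theta>2\alpha Q(s)\int_s^1U\omega=\frac{\alpha JU}\omega,
\]
and so $\tau'/\tau=2\omega/U-2\alpha J/\Theta>0$.

As $s\to0$ we have $J\sim J_*s^{1-n}$ and $\tau\sim2\alpha J_*s^d/d$. As $s\to1$ we have $U\sim\mu(1-s)^2/2$ and $J\sim\mu^2(1-s)^3/3$, so $\tau\to2\alpha/3=\tau_1$. We can thus define $h$ on $(0,\tau_1)$ by
\[
J=\sqrt{2\mu}\,U^{3/2}h(\tau).
\]
This gives \eqref{eq:hasym}, and $h\to2/3$ as $\tau\to\tau_1$.

By \eqref{eq:poh}, the quantity
\[
\frac{\mathrm d\log h}{\mathrm ds}=-\frac{n-1}s-\frac{2\mu U}J+\frac{3\omega}{2U}
\]
equals $\frac{d\Theta}{2sJ}\cdot\frac{\tau'}\tau$. Hence $X=d\Theta/(2sJ)$. This tends to $0$ as $s\to1$, so the extension of $h$ by the constant $2/3$ is $C^1$. The constant solves \eqref{eq:ode}. For $\tau<\tau_1$, the second identity in \eqref{eq:poh} gives
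\begin{align*}
\frac JU\Big(\frac32-2X\Big)&=\omega-\frac{dU}s,\\
\frac{J^2}{U^2}\cdot\frac{4X(\alpha-X)}\tau&=\frac ds\Big(U\omega-\frac{dU^2}s\Big)-\frac{n+2}{2s}J .
\end{align*}
By the first identity in \eqref{eq:poh}, the square of the first line plus the second line equals $2\mu U$. This is \eqref{eq:ode}.
\end{proof}

\subsection{Proof of the inequality}

With $L$ as in Theorem \ref{thm:n}, let $\phi_0=4L^{-n}$, so that $\lambda\phi_0=dnL^{-n}$. Define
\[
\psi=(w_1^2+\gamma w_2^2)^{1/2},\qquad\tau=\frac{\gamma w_2^2}{\psi^2},\qquad H=\sqrt{2\lambda\phi_0}\,\psi^{3/2}h(\tau).
\]

\begin{lemma}\label{lem:n}
These functions satisfy {\rm(A1)--(A4)} with
\[
\Lambda=2d\phi_0-\frac{dn^2}{n+2}L^{-d}.
\]
\end{lemma}

\begin{proof}
Condition (A1) follows from \eqref{eq:hasym}, since $\alpha<1/2$.

\emph{Condition {\rm(A2)}.} We have $A=(\sqrt{1-\tau},\sqrt{\gamma\tau})$, so $1-|A|^2=(1-\gamma)\tau>0$. Also
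\begin{align*}
C&=\frac H{k\psi}\Big(\frac1{A_1},\frac\gamma{A_2}\Big),\\
B+C&=\frac H\psi\Big(A_1\Big(\frac32-2X\Big),\ A_2\Big(\frac32+2X\frac{1-\tau}\tau\Big)\Big).
\end{align*}
Using $1+\gamma=3k/2$, we compute
\begin{align*}
2C\cdot(B+C)&=\frac{H^2}{\psi^2}\Big(\frac92-6X+\frac{4\alpha X}\tau\Big),\\
A\cdot B&=-\frac H\psi(1-\gamma)\Big(\frac32\tau+2X(1-\tau)\Big),\\
|B+C|^2+\frac{(A\cdot B)^2}{1-|A|^2}&=\frac{H^2}{\psi^2}\Big(\frac94+4X^2\frac{1-\tau}\tau\Big).
\end{align*}
Subtracting the third line from the first and applying \eqref{eq:ode}, we obtain \eqref{eq:HJ}. This proves (A2).

\emph{Condition {\rm(A3)}.} We must show that
\begin{equation}\label{eq:A3}
(1-\delta)\frac{\tau+\gamma(1-\tau)}{k^2\tau(1-\tau)}\ge h^{-2}.
\end{equation}
Here $\delta\le1/15$. Maximizing the bracket in \eqref{eq:ode} over $X$ gives
\[
\tau(1-\tau)h^{-2}\le\alpha^2+\Big(\frac94-3\alpha\Big)\tau .
\]
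For $\tau\le\tau_1$ it is therefore enough to compare two affine functions at $\tau=0$ and $\tau=\tau_1$. The resulting conditions are $1-\delta\ge\gamma$ and $2(1-\delta)\ge1+\gamma$, and both hold.

For $\tau\ge\tau_1$ we have $h^{-2}=9/4=(1+\gamma)^2/k^2$, while the left side of \eqref{eq:A3} is at least $(1-\delta)(1+\sqrt\gamma)^2/k^2$. Now \eqref{eq:A3} follows from $1+\sqrt\gamma\ge\frac98(1+\gamma)$, which holds for $\gamma\in[\frac18,\frac12]$.

\emph{Condition {\rm(A4)}.} Since $\psi-w_1\ge\psi\tau/2$,
\[
\mathcal B\ge(1-r)\ell(\phi-G)^2+2\ell G\phi_0+\ell G\psi\tau-2H .
\]
We have $H\le c\psi^{3/2}\tau^\alpha$. Since $\ell G\to\infty$, Young's inequality gives $2H\le\ell G\psi\tau+c\psi^{2-2/n}$. So if $\psi/G$ stays away from $1$, the first term dominates and $r^{n-1}\mathcal B\to\infty$.

We may therefore assume $r^d\psi\to1$. Write $\tau=(2\alpha J_*/d)L^{-d}r^d\zeta$. If $\zeta\to\infty$, then again $r^{n-1}\mathcal B\to\infty$, since $\alpha<1$. If $\zeta$ converges, then \eqref{eq:hasym} gives
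\[
\liminf r^{n-1}\mathcal B\ge2d\phi_0+2J_*L^{-d}(\alpha\zeta-\zeta^\alpha)\ge2d\phi_0-2(1-\alpha)J_*L^{-d}=\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n}]
We have $\lambda\phi_0^2V/|\Sp^{n-1}|=d\phi_0$. Proposition \ref{prop:main} and Lemma \ref{lem:n} give
\[
\frac d{4(n-1)}\,m(\hat g)\ge4dL^{-n}-\frac{dn^2}{n+2}L^{2-n},
\]
which is \eqref{eq:mainn}.
\end{proof}

\subsection{Sharpness and applications}

\begin{proposition}\label{prop:sharp}
Let $n\ge4$ and $0<\fR\le\pi/2$. There are metrics $g_j$ on $\RP^n$ with $R_{g_j}\ge n(n-1)$, round near a point $\pp$, such that
\[
\mathrm{Vol}(g_j)\to V_n(\fR),\qquad m(\hat g_j)\to(n-1)2^{4-n}\cot^n(\fR/2).
\]
\end{proposition}

\begin{proof}
Solve $f''=-q_jf$ with $f(0)=0$ and $f'(0)=1$. Here $q_j$ is smooth, equals $1$ on $[0,\fR-1/j]$, and then increases to the constant value $j^4$ over an interval so short that $f'$ stays positive on it. The first zero $\fR_j$ of $f'$ tends to $\fR$, and $f$ is even about $\fR_j$ near that point.

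On $[0,\fR_j]$ we have $-f''/f\ge1$ and $f'^2+f^2\le1$. So $\mathrm dt^2+f^2g_{\Sp^{n-1}}$ has sectional curvature at least $1$. Identifying antipodal points of $\{t=\fR_j\}$ gives a smooth metric $g_j$ on $\RP^n$, whose volume tends to $V_n(\fR)$.

The Green function with pole at $t=0$ is radial, and its derivative vanishes at $\fR_j$. For $t\le\fR-1/j$ it equals
\[
\big(2\sin\tfrac t2\big)^{2-n}+b_j\big(2\cos\tfrac t2\big)^{2-n}.
\]
Integrating its equation over $[\fR-1/j,\fR_j]$ shows that its logarithmic derivative at $\fR-1/j$ tends to zero. Hence $b_j\to\cot^n(\fR/2)$. Finally, the mass is $4(n-1)$ times the constant term $2^{2-n}b_j$; see \cite{CGSW}.
\end{proof}

The manifold $\RP^n$ has the spin cover $\Sp^n$, so these examples satisfy our hypotheses. If $V_n(\fR)=|\Sp^{n-1}|L^n/n$, then as $\fR\to0$,
\begin{equation}\label{eq:expand}
(n-1)2^{4-n}\cot^n\frac\fR2=\frac{16(n-1)}{L^n}\Big(1-\frac{n^2}{4(n+2)}L^2+O(L^4)\Big).
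\end{equation}
This proves the sharpness assertions of the Introduction.

\begin{proof}[Proof of Corollary \ref{cor:yamabe}]
Let $a=\sin^2(\fR/2)$. Inequality \eqref{eq:main4} says that $a\ge1/(1+q)$. Hence
\[
\frac{Y(M,[g])^2}{Y(\Sp^4)^2}=\frac V{|\Sp^4|}\ge3a^2-2a^3\ge\frac{1+3q}{(1+q)^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:collapse}]
For $n\ge5$, multiply \eqref{eq:mainn} by $V_i=|\Sp^{n-1}|L_i^n/n$ and let $L_i\to0$. For $n=4$, use \eqref{eq:main4} and \eqref{eq:expand} in the same way.
\end{proof}

\end{document}
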